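\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}

\title[Sextuples near every real Diophantine triple]{There are rational Diophantine sextuples near every real Diophantine triple}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diophantine sextuples, elliptic curves, weak approximation, thin sets}
\subjclass[2020]{11D09, 11G05, 14G05}

\begin{document}

\begin{abstract}
A rational Diophantine sextuple consists of six distinct nonzero rationals whose pairwise products are all one less than a square. Dujella, Kazalicki, Miki\'c and Szikszai showed that there are infinitely many, with any signs. We prove that three of the six elements can be placed arbitrarily close to any real numbers $x_1,x_2,x_3$ satisfying the necessary condition $x_ix_j+1\geq 0$, while all denominators are kept coprime to a given odd integer. We also show that every combination of signs occurs with denominators coprime to any given integer, and that the elements of sextuples are dense in every finite product of distinct completions of $\Q$.
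\end{abstract}

\maketitle

\section{Introduction}

\noindent By a \emph{rational Diophantine $m$-tuple} we mean a set of $m$ distinct nonzero rationals $a_1,\dots,a_m$ for which all the numbers $a_ia_j+1$, $i\neq j$, are rational squares. Quadruples go back to Diophantus, and quintuples to Euler. In positive integers there are no quintuples, by a theorem of He, Togb\'e and Ziegler \cite{HTZ}. The first rational sextuples were found by Gibbs \cite{G}, and Dujella \cite{D09} gave examples with mixed signs. Dujella, Kazalicki, Miki\'c and Szikszai \cite{DKMS} then proved that there are infinitely many rational Diophantine sextuples with any combination of signs.

A second construction was discovered by Piezas \cite{P} and developed by Dujella and Kazalicki \cite{DK}. Later, Dujella, Kazalicki and Petri\v{c}evi\'c obtained infinitely many sextuples with square denominators \cite{DKP1}, with two regular quadruples and one regular quintuple \cite{DKP2}, and with a strong pair \cite{DKP3}. The existence of a rational Diophantine septuple is an open problem (see \cite{DKP4}), and we do not settle it here.

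The signs of the elements are a coarse piece of information at one place of $\Q$. In this paper we ask how much more can be prescribed, at the real place and at the primes. Call a sextuple \emph{$N$-integral} if the denominators of all its elements are coprime to $N$. Our main result is as follows.

\begin{theorem}\label{tm1}
Let $N$ be a positive integer.
\begin{itemize}
\item[a)] Put $\ell=3$ if $N$ is odd and $\ell=2$ if $N$ is even. Let $x_1,\dots,x_\ell$ be real numbers with $x_ix_j+1\geq0$ for $i\neq j$, and let $\varepsilon>0$. Then there are infinitely many $N$-integral rational Diophantine sextuples $\{a_1,\dots,a_6\}$ with
$$|a_i-x_i|<\varepsilon\qquad (i=1,\dots,\ell).$$
\item[b)] For each combination of signs, there are infinitely many $N$-integral rational Diophantine sextuples with these signs.
\end{itemize}
\end{theorem}

The main theorem of \cite{DKMS} is the case $N=1$ of part b). The condition on the $x_i$ in part a) is clearly necessary. Hence the triples which extend to sextuples have the same closure in $\R^3$ as all rational Diophantine triples. In particular, no finite union of algebraic curves and surfaces contains all sextuples.

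At the primes we can prescribe one element freely, and two elements under a condition on their product.

\begin{theorem}\label{tm2}
Let $S$ be a finite set of places of $\Q$. For $v\in S$, let $x_v,y_v\in\Q_v$ be such that $x_vy_v$ and $x_vy_v+1$ are nonzero squares in $\Q_v$. Then for every $\varepsilon>0$ there are infinitely many rational Diophantine sextuples $\{a_1,\dots,a_6\}$ with
$$|a_1-x_v|_v<\varepsilon,\qquad |a_2-y_v|_v<\varepsilon\qquad (v\in S).$$
In particular, the rationals which belong to a sextuple are dense in $\prod_{v\in S}\Q_v$.
\end{theorem}

Without the condition on the product we have a weaker statement. A subset of $\Q$ is \emph{thin} \cite[Chapter 3]{Se} if, apart from finitely many elements, it lies in a finite union of sets $\pi_i(C_i(\Q))$. Here the $C_i$ are smooth, projective, geometrically irreducible curves over $\Q$, and the morphisms $\pi_i:C_i\to\mathbb{P}^1$ have degree at least $2$.

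\begin{theorem}\label{tm3}
For every positive rational $r\neq1$, the set of $a\in\Q^\times$ such that $\{a,(r^2-1)/a\}$ is a pair contained in a rational Diophantine sextuple is not thin.
\end{theorem}

The algebraic constructions that we use are taken from earlier work; our contribution is to determine where the resulting sextuples lie. In Section \ref{sec2} we fix the product $a_1a_2=r^2-1$. Following \cite{P,DK}, we attach a sextuple to two multiples of a point $P$ on an elliptic curve, and we show that $P$ has infinite order for every positive $r\ne1$. The parameter $r$ and the two multiples give three degrees of freedom. In Section \ref{sec3} we show that they reach every real triple, while $p$-adically the sextuple stays close to a degenerate one with elements in $\Z[1/2]$. This construction, like that of \cite{DKMS}, always produces an even denominator (Remark \ref{rm:even}). Therefore in Section \ref{sec4} we turn to sextuples of the shape introduced in \cite{DKP2}. Theorems \ref{tm2} and \ref{tm3} are proved in Section \ref{sec5}.

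\section{Elliptic curves induced by a product}\label{sec2}

\noindent Let $r,s$ be nonzero rationals with
\begin{equation}\label{rs}
\frac1s-\frac1r=1,
\end{equation}
so that $s=r/(r+1)$ and $r-s=rs$. Put
$$A=r^2-1,\qquad B=s^2-1,\qquad M=AB=1-2rs.$$
The following criterion is due to Piezas \cite{P} (see \cite[Proposition 1]{DK}), and the numbers $e,f$ in it are the extensions of a quadruple found by Dujella \cite{D97}. We include a proof because we need the explicit formula.

\begin{proposition}\label{piezas}
Let $a,b,c,d$ be rationals with $ab=A$ and $cd=B$, such that $ac+1$, $ad+1$, $bc+1$ and $bd+1$ are squares. Let $W^2$ be the product of these four squares, and put
\begin{equation}\label{ef}
e,f=\frac{r(c+d)-s(a+b)\pm W}{2rs}.
\end{equation}
Then the product of any two of $a,b,c,d,e,f$, increased by $1$, is a square.
\end{proposition}

\begin{proof}
Write $\sigma=a+b$ and $\sigma'=c+d$. Choose $\alpha,\beta\in\Q$ with
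$$\alpha^2=(ac+1)(ad+1)=1+a\sigma'+a^2B,\qquad \beta^2=1+b\sigma'+b^2B,\qquad \alpha\beta=W.$$
Then $W^2=B\sigma^2+A\sigma'^2+(1+M)\sigma\sigma'+(1-M)^2$, whence
\begin{equation}\label{prod}
ef+1=\left(\frac{\sigma-\sigma'}{2rs}\right)^2 .
\end{equation}
From \eqref{rs} we get
$$r^2+s^2A=2r^2s,\qquad s^2+r^2B=-2rs^2,\qquad r^2+s^2A^2B=4r^2s^2-2rs^2A.$$
Consequently
$$(r\alpha\pm as\beta)^2=2ars(r\sigma'-s\sigma\pm W)+4r^2s^2,$$
so $ae+1$ and $af+1$ are squares. The hypotheses and formula \eqref{ef} are invariant under $a\leftrightarrow b$ and under $(a,b,c,d,r,s)\mapsto(c,d,a,b,-s,-r)$. This gives the remaining conditions.
\end{proof}

For the rest of this section let $r>0$ and $r\neq1$. Then $-1<B<0$ and $M\notin\{0,1\}$. We always take $b=A/a$ and $d=B/c$, so that the six numbers are determined by $a$ and $c$. Let $\Phi(a,c)$ be the product of the squares of the differences of $0,a,b,c,d,e,f$. It is symmetric in $e$ and $f$, and so is a Laurent polynomial in $a$ and $c$. Proposition \ref{piezas} gives a sextuple precisely when $\Phi(a,c)\neq0$.

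\begin{lemma}\label{distinct}
Let $a_0\neq0$ be real, with $a_0^2\neq A$. Then $\Phi(a,c)\neq0$ for all real $a,c$ with $a$ sufficiently close to $a_0$ and $|c|$ sufficiently large. In particular, $\Phi$ is not identically zero.
\end{lemma}

\begin{proof}
Let $a\to a_0$ and $|c|\to\infty$. The numbers $0,a,b,c,d$ are eventually distinct. By \eqref{ef} and \eqref{prod},
$$e+f\sim\frac cs,\qquad ef\sim\frac{c^2}{4r^2s^2},\qquad (e-f)^2\sim\frac{Ac^2}{r^2s^2}.$$
Hence $(z-e)(z-f)\to\infty$ for $z\in\{0,a,b,d\}$. Finally,
$$\frac{(c-e)(c-f)}{c^2}\to1-\frac1s+\frac1{4r^2s^2}=\frac{(1-r)(4r^2+3r+1)}{4r^4}\neq0.\qedhere$$
\end{proof}

To satisfy the hypotheses of Proposition \ref{piezas}, consider the elliptic curve and the point
$$E:\quad Y^2=X(X+1)(X+M),\qquad P=[A,Ars].$$
The curve $E$ is $2$-isogenous to the Edwards curve used for the same purpose in \cite{DK}. Its duplication formula is
\begin{equation}\label{xi}
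X([2]Q)=\xi(Q)^2,\qquad \xi=\frac{X^2-M}{2Y}.
\end{equation}
In particular $X([2]P)=h^2$, where $h=(A-B)/(2rs)=(r+s)/2$.

\begin{lemma}\label{order}
The point $P$ has infinite order for every positive rational $r\neq1$.
\end{lemma}

\begin{proof}
Let $Q$ be a point on an elliptic curve $Y^2=(X-e_1)(X-e_2)(X-e_3)$, with $X(Q)-e_i=\alpha_i^2\neq0$ for all $i$. Then
$$X([2]Q)-e_1=\left(\frac{\alpha_1^2\alpha_2^2+\alpha_1^2\alpha_3^2-\alpha_2^2\alpha_3^2}{2\alpha_1\alpha_2\alpha_3}\right)^2.$$
Thus $Q$ has order $4$ if and only if one of the $\alpha_i^{-2}$ is the sum of the other two. It has order $3$ if and only if
\begin{equation}\label{three}
\alpha_1^{-2}=(\alpha_2^{-1}\pm\alpha_3^{-1})^2.
\end{equation}

We apply this to $Q=[2]P$. Put $\omega=rs=r^2/(r+1)>0$. Since $(r+s)^2=\omega^2+4\omega$, we have
$$4h^2=\omega(\omega+4),\qquad 4(h^2+1)=(\omega+2)^2,\qquad 4(h^2+M)=(\omega-2)^2.$$
These numbers are nonzero, since $\omega=2$ would make $r$ irrational. So $[2]P$ has order greater than $2$. By Mazur's theorem \cite{M}, the torsion group of $E(\Q)$ is $\Z/2\Z\times\Z/2n\Z$ with $n\le4$. If $P$ were a torsion point, then $[2]P$ would have order $3$ or $4$. This would give
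$$(\omega^2-4)^2=\kappa\,\omega(\omega+4)\quad\text{for some}\quad \kappa\in\{4\omega^2,\ 16,\ 2\omega^2+8,\ 8\omega,\ -8\omega\}.$$
The last value is excluded by its sign. In the other cases $\omega$ is a root of
\begin{gather*}
3\omega^4+16\omega^3+8\omega^2-16,\qquad \omega^4-24\omega^2-64\omega+16,\\
\omega^4+8\omega^3+16\omega^2+32\omega-16,\qquad \omega^4-8\omega^3-40\omega^2+16,
\end{gather*}
respectively. By the rational root test, none of these has a positive rational root.
\end{proof}

For an integer $j\neq0$ write $X_j=X([j]P)$.

\begin{proposition}\label{multiples}
Let $j,k$ be nonzero integers. Assume that $j+k$ is odd or that $A$ is a square. Then $X_jX_k/A=c^2$ for some $c\in\Q^\times$. For either choice of $c$, the numbers
$$a=X_j/c,\qquad b=X_k/c,\qquad c,\qquad d=B/c$$
satisfy the hypotheses of Proposition \ref{piezas}.
\end{proposition}

\begin{proof}
The $2$-descent map $E(\Q)\to(\Q^\times/\Q^{\times2})^3$, given away from $E[2]$ by $(X,X+1,X+M)$, is a homomorphism \cite[Section X.1]{Sil}. It sends $P$ to the class of $(A,r^2,As^2)$, and hence $[j]P$ to the class of $(A^j,1,A^j)$. Therefore $X_jX_k/A$ is a square, and so are
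$$ac+1=X_j+1,\qquad bc+1=X_k+1,\qquad bd+1=\frac{X_j+M}{X_j},\qquad ad+1=\frac{X_k+M}{X_k}.$$
Clearly $ab=A$ and $cd=B$.
\end{proof}

\section{Proof of Theorem \ref{tm1} a) for odd $N$}\label{sec3}

\noindent The following standard observation lets us treat the real place independently of the primes.

\begin{lemma}\label{approx}
Let $Q$ be a rational point of infinite order on an elliptic curve $\mathcal{E}$ over $\Q$. For finitely many primes $p$, let $U_p$ be a neighbourhood of $\OO$ in $\mathcal{E}(\Q_p)$. Let $U_\infty$ be a nonempty open subset of the identity component of $\mathcal{E}(\R)$. Then for infinitely many even $n$ the point $[n]Q$ lies in $U_\infty$ and in every $U_p$.
\end{lemma}

\begin{proof}
The group $\mathcal{E}(\Q_p)$ is profinite, so $U_p$ contains a subgroup of finite index. Let $n_0>0$ be an even common multiple of these indices. All multiples of $[n_0]Q$ lie in every $U_p$. They form an infinite, and hence dense, subgroup of the identity component of $\mathcal{E}(\R)$, which is a circle.
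\end{proof}

Let $N$ be odd. After shrinking and perturbing the $x_i$ slightly, we may assume that they are nonzero and that $x_ix_j+1>0$ for $i\ne j$. Number them so that $x_1x_2>0$ and, if all three have the same sign, so that $|x_3|$ is largest. Put
$$r_0=\sqrt{x_1x_2+1}>1,\qquad B_0=\Bigl(\frac{r_0}{r_0+1}\Bigr)^2-1\in(-1,0),\qquad x_4=\frac{B_0}{x_3}.$$
For $i=1,2$ we have $x_ix_4+1>0$. Indeed, $x_ix_4>0$ if $x_i$ and $x_3$ have opposite signs, and $|x_ix_4|\le|B_0|<1$ otherwise.

Exactly one of $x_3,x_4$ has the sign of $x_1$; call it $c_0$. Regard $b=A/a$ and $d=B/c$ as functions of real variables $r,a,c$. The point $(r_0,x_1,c_0)$ lies in the open set
$$\Omega=\{(r,a,c)\in\R^3:\ r>1,\ ac>0,\ ad+1>0,\ bd+1>0\},$$
and at this point $a=x_1$, $b=x_2$ and $\{c,d\}=\{x_3,x_4\}$. So it suffices to prove that the points of $\Omega$ which give $N$-integral sextuples are dense in $\Omega$.

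We first choose $r$. The rational functions of $r$
\begin{equation}\label{list}
r,\qquad s,\qquad h,\qquad A/h,\qquad B/h,\qquad 1/(2rs)
\end{equation}
are regular at $r=-\frac12$, where they take the values $-\frac12,\,-1,\,-\frac34,\,1,\,0,\,1$. Since $N$ is odd, for each $p\mid N$ they all lie in $\Z_p$ when $r$ is $p$-adically close to $-\frac12$. By weak approximation, the rationals $r>1$ for which this holds at all $p\mid N$ are dense in $(1,\infty)$. Fix such an $r$.

Now let $(r,a^*,c^*)\in\Omega$, and let $b^*,d^*$ be the corresponding values of $b,d$. By Lemma \ref{distinct}, after a small perturbation we may assume that $\Phi(a^*,c^*)\neq0$. As $M<0$, the identity component of $E(\R)$ consists of $\OO$ and the real points with $X>0$. It contains $P$. We have
$$a^*c^*+M=a^*c^*(b^*d^*+1)>0,\qquad b^*c^*+M=b^*c^*(a^*d^*+1)>0,$$
so it also contains points $U,V$ with $X(U)=a^*c^*$ and $X(V)=b^*c^*$.

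By Lemmas \ref{order} and \ref{approx}, there are an odd $j$ and an even $k\neq0$ such that $([j]P,[k]P)$ is arbitrarily close to $(U,V)$ in $E(\R)^2$, and to $(P,[2]P)$ in $E(\Q_p)^2$ for every $p\mid N$. Apply Proposition \ref{multiples}, giving $c$ the sign of $c^*$. Then $(a,c)$ is arbitrarily close to $(a^*,c^*)$ in $\R^2$. In particular $\Phi(a,c)\neq0$, and we obtain a sextuple.

For $p\mid N$, the pair $(X_j,X_k)$ is $p$-adically close to $(A,h^2)$. Hence
$$(a^2,b^2,c^2,d^2)\quad\text{is $p$-adically close to}\quad (A^2/h^2,\ h^2,\ h^2,\ B^2/h^2).$$
Since the numbers \eqref{list} lie in $\Z_p$, we get $a,b,c,d\in\Z_p$. Then $W\in\Z_p$, and $e,f\in\Z_p$ by \eqref{ef}. Thus the sextuple is $N$-integral. \qed

\section{Arbitrary $N$ and the end of the proof of Theorem \ref{tm1}}\label{sec4}

\noindent Here we follow the plan of \cite{DKP2}: we extend a triple to a regular quadruple in both possible ways, and add a sixth element for which only one condition is missing. We work in coordinates in which the triple is linear, and verify the identities directly. The notation of this section is independent of the previous ones.

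For a rational $t$ in the interval $I=(-1,-\frac13)$ put
$$u=\frac{9t^2-1}{8t},\qquad v=\frac{3(t^2-1)}{8t}.$$
Then
\begin{equation}\label{uv}
u-\tfrac13v=t,\qquad u-3v=\tfrac1t,\qquad u^2+v^2-1=\tfrac{10}3uv.
\end{equation}
As $t$ runs through $I$, the function $u$ increases from $-1$ to $0$, and $v$ increases from $0$ to $1$. Define the following linear polynomials in $z$:
$$a=u(uz+2),\qquad b=v(vz+2),\qquad c=z,\qquad F=b-\tfrac43v,\qquad L=t+\tfrac43uvz.$$
Let $C$ be the smooth projective model of the curve
$$\rho^2=ab+1,\qquad \tau^2=L^2+bF,$$
and consider on $C$ the functions
$$d_\pm=a+b+c+2abc\pm2\rho(uz+1)(vz+1),\qquad f=F/L^2.$$

We have $ab+1=(uvz+u+v)^2-\frac43uv$, and $uv<0$, so this polynomial has two non-real roots. The quadratic polynomial $L^2+bF$ has discriminant
$$\frac{v^4(27t^4+42t^2+11)}{108t^2}>0,$$
so it has two distinct real roots. Hence $C$ is a geometrically irreducible curve of genus one.

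\begin{proposition}\label{second}
At all but finitely many points of $C(\Q)$, the set $\{a,b,c,d_+,d_-,f\}$ is a rational Diophantine sextuple.
\end{proposition}

\begin{proof}
We have $ab+1=\rho^2$, $ac+1=(uz+1)^2$ and $bc+1=(vz+1)^2$. It follows that
\begin{align*}
ad_\pm+1&=\bigl(a(vz+1)\pm\rho(uz+1)\bigr)^2,\\
bd_\pm+1&=\bigl(b(uz+1)\pm\rho(vz+1)\bigr)^2,\\
cd_\pm+1&=\bigl(c\rho\pm(uz+1)(vz+1)\bigr)^2.
\end{align*}
Comparing coefficients of $z$ and using \eqref{uv}, we obtain
\begin{align}
d_+d_-+1=(a+b-c)^2-4ab-3&=\bigl(u+v+\tfrac83uvz\bigr)^2,\label{dd}\\
L^2(af+1)&=\bigl(u+\tfrac13v+\tfrac53uvz\bigr)^2,\notag\\
L^2(cf+1)&=\Bigl(t+\frac{v(9t^2+1)}{6t}\,z\Bigr)^2.\notag
\end{align}
Also $L^2(bf+1)=\tau^2$. Next, write $\delta=\frac43v$, so that $F=b-\delta$. Then
$$F^2(ac+1)+(ab+1)(bc+1)-F(a+b+c+2abc)=1+\delta(a+c-b)+\delta^2(ac+1)=L^2,$$
where the last equality again follows from \eqref{uv}. Therefore
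$$L^2(d_\pm f+1)=\bigl(F(uz+1)\pm\rho(vz+1)\bigr)^2.$$
This accounts for all fifteen conditions.

It remains to see that the six functions on $C$ are nonzero and distinct. The polynomials $a,b,c$ have degree one and distinct constant terms. The function $f\in\Q(z)$ is nonzero and vanishes at infinity. Finally, $d_+$ and $d_-$ are distinct and do not lie in $\Q(z)$.
\end{proof}

At $z=-2/v$ we have $b=0$, which gives the rational points
$$\OO:\ (z,\rho,\tau)=\bigl(-\tfrac2v,\ 1,\ t-\tfrac83u\bigr),\qquad R:\ (z,\rho,\tau)=\bigl(-\tfrac2v,\ -1,\ t-\tfrac83u\bigr).$$
We regard $C$ as an elliptic curve with origin $\OO$.

\begin{lemma}\label{rank}
The point $R$ has infinite order for all but finitely many rational $t\in I$.
\end{lemma}

\begin{proof}
First take $t=-\frac12$. With $z=(2048w-32)/9$ and $\theta=3\tau$, the curve becomes
$$\rho^2=1600w^2-70w+1,\qquad \theta^2=72256w^2-806w+1,$$
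and $\OO,R$ are the points $(w,\rho,\theta)=(0,\pm1,1)$. We have
$$375\,\theta^2+729\rho^2=1104(160w-1)^2,\qquad 46375\rho^2-375\,\theta^2=46000(32w-1)^2.$$
Hence
$$\varphi=\left[-\frac{375\,\theta^2}{\rho^2},\ \frac{138000\,\theta(160w-1)(32w-1)}{\rho^3}\right]$$
is a nonconstant map from $C$ to the elliptic curve $Y^2=X(X-729)(X+46375)$. It sends $\OO$ to $Z=[-375,138000]$ and $R$ to $-Z$. So $\varphi-Z$ is an isogeny sending $R$ to $-[2]Z$.

The point $[2]Z$ has $X=123^2$ and $Y=\pm123\cdot120\cdot248$. The prime $41$ divides this value of $Y$, but not the discriminant $(729\cdot46375\cdot47104)^2$ of the cubic. By the Nagell--Lutz theorem, $[2]Z$ has infinite order, and therefore so does $R$.

It follows that $R$ has infinite order on $C$ over $\Q(t)$. Thus for each $n$ with $1\le n\leq12$, the equation $[n]R=\OO$ holds for only finitely many $t$. By Mazur's theorem, no rational torsion point has larger order.
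\end{proof}

Now let $N$ be any positive integer. The values of $a,b,c,d_+,d_-,f$ and $L$ at $\OO$ are rational functions of $t$. They are regular at $t=-\frac13$, where $u=0$ and $v=1$, and there
$$(a,b,c,d_+,d_-,f)=(0,0,-2,-4,0,-12),\qquad L=-\tfrac13.$$
Call a rational $t\in I$ \emph{admissible} if $R$ has infinite order, $L(\OO)\neq0$, and the values of the six functions at $\OO$ lie in $\Z_p$ for all $p\mid N$. The last two conditions hold when $t$ is $p$-adically close to $-\frac13$ for all $p\mid N$ (and $L(\OO)=(1-6t^2)/(3t)$ never vanishes for rational $t$). By weak approximation and Lemma \ref{rank}, the admissible $t$ are dense in $I$.

\begin{lemma}\label{dense}
Let $t$ be admissible. The $z$-coordinates of the points of $C(\Q)$ which give $N$-integral sextuples come arbitrarily close to every real number $z_0>-2/(3v)$.
\end{lemma}

\begin{proof}
At $z_0$ we have $b>0$ and $F>0$. So $z_0$ is the coordinate of a real point on the projective conic $\tau^2=L^2+bF$, whose real locus is a circle. Since the quadratic polynomial $ab+1$ is positive definite, $C(\R)$ is an unramified double covering of this circle. Hence the identity component of $C(\R)$ maps onto the circle, and contains a point with $z=z_0$.

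By Lemma \ref{approx}, infinitely many multiples of $R$ are close to this point in $C(\R)$, and close to $\OO$ in $C(\Q_p)$ for all $p\mid N$. The six functions are regular at $\OO$, so their values at these multiples lie in $\Z_p$. Now apply Proposition \ref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm1} a) for even $N$]
We may assume that $x_1x_2\neq0$ and $x_1x_2+1>0$. The negative of a sextuple is a sextuple, so after renumbering we may also assume that $|x_1|\leq x_2$. Take $z=x_2$, so that $c=x_2$.

Suppose that $x_1>0$. As the real variable $t$ runs through $I$, the number $b=v(vx_2+2)$ takes all values in $(0,x_2+2)$, including $x_1$. Suppose instead that $x_1<0$. Then $x_1^2\leq|x_1|x_2<1$, so for some real $t\in I$ we have
$$u=\frac{x_1}{1+\sqrt{x_1x_2+1}}\in(-1,0),$$
and for this $t$ we get $a=x_1$. In both cases we replace $t$ by a nearby admissible value and apply Lemma \ref{dense}.
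\end{proof}

\begin{proof}[Proof of Theorem \ref{tm1} b)]
Fix an admissible $t$. For $z>-2/(3v)$ and $L\neq0$, both $b$ and $f$ are positive. The signs of $d_\pm$ are determined by \eqref{dd} and by $d_++d_-=2(a+b+c+2abc)$.
\begin{itemize}
\item For large $z$, the numbers $a$, $c$, $d_++d_-$ and $d_+d_-$ are positive. No element is negative.
\item At $z=-2/u>0$ we have $a=0$, $d_++d_->0$ and $d_+d_-=(u-\frac{13}3v)^2-1$. The last number is positive, since $|u-\frac{13}3v|>|u-3v|=1/|t|>1$. So for slightly smaller $z$, the only negative element is $a$.
\item At $z=0$ we have $a=2u<0$ and $d_+d_-=(u+v)^2-1=\frac{16}3uv<0$. So there are exactly two negative elements for small $z>0$, and exactly three for small $z<0$.
\end{itemize}
By Lemma \ref{dense}, each of these four intervals of $z$ yields infinitely many $N$-integral sextuples. Changing all signs gives four, five and six negative elements.
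\end{proof}

\section{More about pairs: proofs of Theorems \ref{tm2} and \ref{tm3}}\label{sec5}

\noindent We return to the notation of Section \ref{sec2}. Since $M\notin\{0,1\}$, the function $\xi$ in \eqref{xi} has four simple poles, at the points of $E[2]$, and four simple zeros, at the points with $X^2=M$.

\begin{proof}[Proof of Theorem \ref{tm2}]
We may assume that $S$ contains the real place. Write $x_vy_v=g_v^2$ and $x_vy_v+1=r_v^2$, with $g_\infty,r_\infty>0$, and put $w_v=r_v+g_v$. Then $g_v=(w_v-w_v^{-1})/2$ and $w_\infty>1$. By weak approximation, choose a rational $w>1$ close to all the $w_v$, and put
$$r=\frac{w+w^{-1}}2>1,\qquad g=\frac{w-w^{-1}}2,$$
so that $A=g^2$. Choose also a rational $a_0\notin\{0,\pm g\}$ close to all the $x_v$. Then $A/a_0$ is close to all the $y_v$. It remains to find sextuples with $ab=A$ and with $a$ tending to $a_0$ at all places of $S$.

Write $a_0=gk/j$ with nonzero integers $j,k$. By Lemmas \ref{order} and \ref{approx}, there is a sequence of points $Q=[n]P\neq\OO$ which tends to $\OO$ in $E(\Q_v)$ for every $v\in S$. Since $A$ is a square, Proposition \ref{multiples} applies to the indices $2jn$ and $2kn$. By \eqref{xi}, we may take
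$$c=\frac{\xi([j]Q)\,\xi([k]Q)}{g},\qquad a=g\,\frac{\xi([j]Q)}{\xi([k]Q)}.$$
The function $\xi$ has a simple pole at $\OO$, and $[j]$ acts on the tangent space at $\OO$ as multiplication by $j$. Hence $a$, as a rational function of $Q$, is regular at $\OO$ with value $gk/j=a_0$, while $c$ has a pole there. So along our sequence $a\to a_0$ at every $v\in S$, and $|c|\to\infty$ in $\R$. By Lemma \ref{distinct} we obtain infinitely many sextuples.

For the last assertion of the theorem, take any $x_v\neq0$ and put $y_v=9/(16x_v)$.
\end{proof}

In the next proof we move the branch points of a family of elliptic curves and apply Faltings' theorem. This is the method used by Corvaja and Zannier \cite{CZ} for the Fermat quartic surface.

\begin{proof}[Proof of Theorem \ref{tm3}]
Let $\pi_i:C_i\to\mathbb{P}^1$ be finitely many morphisms as in the definition of a thin set, and let $\Sigma$ be the finite set of all their branch points. For odd $j$, choose $\lambda_j\in\Q^\times$ with $\lambda_j^2=AX_j$. For $Q=[n]P\neq\OO$, Proposition \ref{multiples} with the indices $j$ and $2n$ gives
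$$a=\frac{\lambda_j}{\xi(Q)},\qquad c=\frac{X_j}{a}.$$

The branch points of $\xi:E\to\mathbb{P}^1$ differ from $0$ and $\infty$, and the $X_j$ with $j>0$ are distinct. So for all but finitely many odd $j$, no branch point of $\psi_j=\lambda_j/\xi$ lies in $\Sigma$. By Lemma \ref{distinct}, $\Phi$ vanishes identically on only finitely many of the hyperbolas $ac=X_j$. Fix an odd $j$ which avoids both kinds of exceptions. Then $\psi_j([n]P)$ belongs to the set in Theorem \ref{tm3} for all but finitely many $n$.

Let $D_i$ be the fibre product of $\psi_j$ and $\pi_i$. Their branch loci are disjoint, so $D_i$ is smooth. For the same reason, the intersection of the Galois closures of the two function fields over $\mathbb{C}(x)$ is everywhere unramified, and hence trivial. Thus $D_i$ is geometrically irreducible.

As $\deg\pi_i\geq2$, the map $\pi_i$ has a branch point, and $\psi_j$ is unramified above it. So $D_i\to E$ is ramified, and $D_i$ has genus at least $2$. By Faltings' theorem \cite{F}, $D_i(\Q)$ is finite. Consequently, only finitely many of the infinitely many numbers $\psi_j([n]P)$ lie in $\bigcup_i\pi_i(C_i(\Q))$.
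\end{proof}

\section{Some concluding remarks}

\begin{remark}\label{rm:even}
Every sextuple obtained from Proposition \ref{piezas}, or from the construction of \cite{DKMS}, has an element with even denominator. Indeed, suppose that all elements lie in $\Z_2$, and write $a_ia_j+1=r_{ij}^2$. If $r_{ij}$ is even, then $a_i$ and $a_j$ are odd. Two odd elements are incongruent modulo $4$, since $2$ is not a square modulo $4$. So there are at most two odd elements, and at most one $r_{ij}$ is even.

On the other hand, if the reciprocals of three nonzero $2$-adic integers add up to zero, then at least two of the three are even. Condition \eqref{rs} is a relation of this kind for $s,-r,-1$. The construction of \cite{DKMS} requires the point with $X=1$ on $Y^2=(X+a_1a_2)(X+a_1a_3)(X+a_2a_3)$ to have order $3$. By \eqref{three}, this is a relation of the same kind for $r_{12},\pm r_{13},\pm r_{23}$.
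\end{remark}

\begin{remark}
Denominators are not discussed in \cite{DKP2}, but the mere existence of $N$-integral sextuples can also be read off from the one-parameter family displayed there, whose six entries are integers at the parameter value $0$. For example, the parameter value $-16$ gives the following sextuple with odd denominators:
$$\left\{\frac{14940}{10961},\ -\frac{82376}{493245},\ \frac{38570}{10961},\ \frac{16245332}{41070285},\ \frac{378550648}{64930365},\ \frac{1367275140}{308037601}\right\}.$$
\end{remark}

\begin{remark}
Our results concern approximation, and they do not show that any particular number or pair lies in a sextuple. Besides the existence of septuples, we leave open whether Theorem \ref{tm1} a) holds with $\ell=3$ for even $N$. By Remark \ref{rm:even}, neither Proposition \ref{piezas} nor the construction of \cite{DKMS} can give this, and the family of Section \ref{sec4} has only two parameters. We also do not know whether Theorem \ref{tm2} holds without the assumption that $x_vy_v$ is a square. Our proof needs it, because it lets $c$ tend to infinity, and for large $|c|_v$ the squares $ac+1$ and $bc+1$ force $ab$ to be a square in $\Q_v$.
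\end{remark}

\end{document}
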